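\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\probTB}{\textsc{Telephone Broadcast}}
\newcommand{\probKM}{\textsc{Telephone $k$-Multicast}}

\title{Approximating Broadcast Time in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the broadcast problem, a message held by one vertex of a graph must reach all
other vertices in as few rounds as possible, and an informed vertex may call only
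one neighbor per round. The best published approximation ratio for this NP-hard
problem is $\Oh(\log n/\log\log n)$, both in general and on graphs that exclude a
fixed minor. We show that, for every graph $H$, the problem has a constant-factor
approximation on $H$-minor-free graphs that runs in quasi-polynomial time. The same
holds for multicast, for $k$-multicast, and for gossiping in the telephone and
radio models.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Broadcasting} is the process by which one node of a network makes a message
known to all the others. In the \emph{telephone model}~\cite{HHL88}, the network is
a connected graph $G$ with $n$ vertices, the message starts at a source $s$, and
time is divided into rounds. In one round, each vertex that holds the message may
pass it to a single neighbor. We write $b(G,s)$ for the least number of rounds
after which every vertex holds the message. This number lies between $\log_2 n$ and
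$n-1$. It is easy to compute on trees and NP-hard to compute in
general~\cite{SCH81}. The hardness persists on graphs of treewidth
two~\cite{Tale25}, on cacti~\cite{AKSS25}, and on graphs of bounded
treedepth~\cite{Egami25}, so approximation is needed even on very sparse networks.

For general graphs, a sequence of algorithms~\cite{KP95,Ravi94,BGNS00} led to the
ratio $\Oh(\log n/\log\log n)$ of Elkin and Kortsarz~\cite{EK06}, and a ratio of
$3-\varepsilon$ is NP-hard to achieve~\cite{EK05}. Constant ratios have been
obtained on some narrow sparse classes. Aminian et al.~\cite{AKSS25} gave one for
cacti and one for graphs of bounded pathwidth, and Egami et al.~\cite{Egami25}
reduced the latter to a linear function of the pathwidth. Bringolf et
al.~\cite{BHKS25} gave approximation schemes for cycles sharing a vertex and for
paths sharing their ends.

Both~\cite{AKSS25} and~\cite{BHKS25} single out constant-factor approximation as
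the major open problem of the area, and both propose broader classes of sparse
graphs as the next target. Bringolf et al.\ observe that the literature offers no
constant ratio even for series-parallel graphs. All the sparse classes just named
exclude a minor. We study the question for every class with this property.

\subsection{Our Results}

The input of \probTB{} is a connected graph $G$ and a source $s$, and the goal is a
protocol that informs all vertices in the fewest rounds. Throughout the paper, $H$
is a fixed graph, and the constants hidden by $\Oh(\cdot)$ may depend on $H$.

\begin{theorem}\label{thm:broadcast}
For every graph $H$, \probTB{} on $n$-vertex $H$-minor-free graphs has a
deterministic $\Oh(1)$-approximation algorithm with running time
$2^{\Oh(\log^8 n)}$.
\end{theorem}

To our knowledge, no ratio better than $\Oh(\log n/\log\log n)$ has been published
for $H$-minor-free graphs, even with quasi-polynomial time allowed.
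Theorem~\ref{thm:broadcast} rules out super-constant hardness of approximation on
every proper minor-closed class, unless all of NP can be solved in quasi-polynomial
time. We stress that our running time is not polynomial, and we do not know how to
make it so in this generality.

We prove the result for a more general problem. In \probKM, we are also given a set
$U\subseteq V(G)\setminus\{s\}$ of \emph{terminals} and an integer $k$ with
$1\le k\le |U|$, and it suffices to inform any $k$ terminals. The case $k=|U|$ is
the multicast problem, and the case $k=n-1$ is \probTB. Hence the next theorem
implies Theorem~\ref{thm:broadcast}.

\begin{theorem}\label{thm:multicast}
For every graph $H$, \probKM{} on $n$-vertex $H$-minor-free graphs has a
deterministic $\Oh(1)$-approximation algorithm with running time
$2^{\Oh(\log^8 n)}$.
\end{theorem}

Our approach shares some features with the method by which Fomin, Fraigniaud, and
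Golovach~\cite{FFG24} solve \probTB{} exactly on graphs with a small cyclomatic
number or a small vertex cover. They fix the behavior of the protocol on a small
set of vertices and compress the rest of the graph in two ways. A piece lying
between fixed vertices is summarized by how quickly it can pass the message on.
Vertices with the same neighbors in the fixed set are grouped, and the calls into a
group are only counted, with one integer for each caller and group. Similar
devices appear at every level of our recursive decomposition. A minor-free graph has no
small set to fix, and this creates three difficulties. Let $t$ denote the optimum.

\begin{itemize}
\item Even at radius $t$, a separator may need about $t$ vertices. We cover it with
polylogarithmically many short paths, called \emph{windows}, and record one arrival
time per window.
\item Each vertex of a window still has its own limited supply of rounds, which it
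must share among the parts that the separator creates. We cannot record all these
shares. Our main lemma (Lemma~\ref{lem:accounts}) groups parts by their
neighborhoods, as in~\cite{FFG24}, but regroups them while vertices are peeled off
one at a time. In the end every vertex has $\Oh(1)$ counters, and only
polylogarithmically many counters are needed simultaneously.
\item Removing a few vertices can increase the radius without bound. We then work
in overlapping bands. Doing this naively would lose a constant factor at every
level of the recursion. We avoid this by giving each subproblem to one band only,
while the other bands see just its transit times.
\end{itemize}

Finally, we consider \emph{gossiping}, where every vertex has a message for all the
others. For the radio model on $H$-minor-free graphs, Iglesias et al.~\cite{IRRS18}
gave a polynomial-time $\Oh(\log^2 n)$-approximation. A short reduction to
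broadcasting improves this.

\begin{theorem}\label{thm:gossip}
For every graph $H$, minimum-time gossiping on $n$-vertex $H$-minor-free graphs, in
the telephone model and in the radio model, has an $\Oh(1)$-approximation in time
$2^{\Oh(\log^8 n)}$ and an $\Oh(\log n/\log\log n)$-approximation in polynomial
time.
\end{theorem}

\subsection{Related Work}

The closest earlier algorithms inform a graph one level of separators at a time.
Kortsarz and Peleg~\cite{KP95} obtained an $\Oh(\log n)$ ratio in this way for
graphs with separators of constant size. Iglesias et al.~\cite{IRRS18} used
shortest-path separators to get a polylogarithmic ratio for multicommodity
multicast in minor-free graphs. Kamali and Seyed-Javadi~\cite{KS26} recently
obtained an $\Oh(\log^2 k)$ ratio for multicast in planar digraphs. These
algorithms spend time proportional to the optimum, or more, on each level, and so
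lose at least a logarithmic factor. For \probKM{} in general graphs, the published
ratios include $\tilde{\Oh}(|U|^{1/3})$~\cite{HKR24} and, in quasi-polynomial time,
$\Oh(\log^4 k)$~\cite{KS26}. The parameterized study begun in~\cite{FFG24} was
continued in~\cite{Tale25,Egami25,BFV26,KPRS26}. In particular, Egami et
al.~\cite{Egami25} solve \probTB{} exactly by dynamic programming, in time
exponential in the product of $t$ and the treewidth.

Several of our tools are borrowed. We use Grohe's form~\cite{Grohe03} of the
structure theorem of Robertson and Seymour~\cite{RS03}, Baker's
layering~\cite{Baker94}, heavy paths~\cite{ST83}, and the usual way of balancing a
tree decomposition~\cite{BH98}. Windows play the role of portals on shortest-path
separators~\cite{Thorup04}. Related ideas, including the duplication of vertices,
appear in embeddings of planar and minor-free graphs into graphs of small
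treewidth~\cite{FKS19,CFKL20,FL21}. Those embeddings preserve distances
approximately, but they do not control how many calls a vertex makes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Logarithms are binary. A graph of treewidth less than $w$ has a nonempty set of at
most $w$ vertices whose removal leaves components with at most half of the vertices
each.

Tree decompositions are rooted, and the \emph{depth} of the root is $1$. For a node
$u$, we denote its bag by $\beta_u$, and the intersection of $\beta_u$ with the bag
of its parent by $S_u$. In the decompositions we work with, every bag contains $s$,
and we put $S_u=\{s\}$ for the root. Let $V_u$ be the set of vertices outside $S_u$
that occur in a bag of the subtree of $u$. All neighbors of $V_u$ outside $V_u$ lie
in $S_u$. For each vertex $y\ne s$, exactly one node $u=\tp(y)$ satisfies
$y\in\beta_u\setminus S_u$. The \emph{torso} of $u$ arises from $G[\beta_u]$ by
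turning into a clique the intersection of $\beta_u$ with each neighboring bag.

Consider a rooted forest with $p$ marked vertices, including all leaves. At every
inner vertex, choose a child with the most marked descendants and call the edge to
it \emph{heavy}. The other edges are \emph{light}. The heavy edges form disjoint
paths, and a path from a root to a descendant has at most $\log p$ light edges.

\paragraph{Excluded Minors.}
We use two standard sparsity bounds.

\begin{lemma}[\cite{Mader67,Gajarsky17}]\label{lem:sparse}
For every $r$ there is an integer $\rho$ such that every $K_r$-minor-free graph $F$
satisfies the following.
\begin{itemize}
\item[(i)] $|E(F)|\le\rho|V(F)|$.
\item[(ii)] If $F$ is bipartite with sides $X$ and $Y$, and the vertices of $Y$
have pairwise distinct nonempty neighborhoods, then $|E(F)|\le\rho|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Mader's theorem; let $\rho_0$ be its constant. For (ii), while some
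$y\in Y$ has two nonadjacent neighbors, contract $y$ into one of them. Each
contraction adds an edge inside $X$, so at most $\rho_0|X|$ contractions take place.
The remaining vertices of $Y$ have as neighborhoods distinct nonempty cliques of a
$2\rho_0$-degenerate graph on $X$. There are at most $4^{\rho_0}|X|$ such cliques.
Thus $|Y|\le(\rho_0+4^{\rho_0})|X|$, and (i) gives the bound for a suitable $\rho$.
\end{proof}

Let $\cL(\lambda)$ be the class of graphs in all of whose minors every ball of
radius $R$ induces a subgraph of treewidth at most $\lambda R$, for every $R$. This
class is minor-closed and excludes $K_{\lambda+2}$.

\begin{lemma}[Grohe~\cite{Grohe03}]\label{lem:grohe}
For every $H$ there are $\lambda$ and $\mu$ such that every $H$-minor-free graph
has a tree decomposition in which each torso belongs to $\cL(\lambda)$ after the
deletion of at most $\mu$ vertices. The decomposition and the deleted sets can be
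found in polynomial time.
\end{lemma}

We need a version of small depth.

\begin{lemma}\label{lem:balanced}
For every $H$ there are $\lambda$ and $a$ such that, given an $H$-minor-free graph
$G$ and a vertex $s$, one can compute in polynomial time a tree decomposition of
depth $\Oh(\log n)$ with $s$ in every bag, and sets $A^0_u$ with
$S_u\subseteq A^0_u\subseteq\beta_u$ and $|A^0_u|\le a$, such that the torso of each
node $u$ minus $A^0_u$ belongs to $\cL(\lambda)$.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:grohe}. The intersection of two neighboring bags is a
clique of a torso, so it has at most $\lambda+\mu+1$ vertices. We recursively split
subtrees $C$ of the old tree that have at most two leaving edges, starting with the
whole tree. If at most one edge leaves $C$, let $z_C$ be a centroid of $C$.
Otherwise, consider the path in $C$ that joins the two leaving edges, and let $z_C$
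be its node closest to a centroid. The children of $C$ are the components of
$C-z_C$. Each has at most two leaving edges. A child with more than half of the
nodes of $C$ has only one, so the size halves within two steps and the depth is
$\Oh(\log n)$.

Let $\partial C$ be the union of the bag intersections along the edges leaving $C$.
The new bag of $C$ consists of the old bag of $z_C$, the set $\partial C$, and $s$.
Every old bag is contained in a new one. A vertex of $\partial C$ lies in the new
bag of the parent of $C$. If a vertex $y\ne s$ lies in the new bag of $C$ but not
in $\partial C$, then all old nodes containing $y$ belong to $C$, and $z_C$ is one
of them. This determines $C$. Hence we have a tree decomposition with
$S_C=\partial C\cup\{s\}$. Let $A^0_C$ consist of $S_C$ and the vertices deleted
from the old torso of $z_C$. The new torso minus $A^0_C$ is a subgraph of the old
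torso minus those vertices.
\end{proof}

\paragraph{Broadcasting.}
We describe a protocol by a subtree $T$ of $G$ rooted at $s$, together with the
round $\tau(y)$ in which each $y\in V(T)$ is informed. Here $\tau(s)=0$, and the
children of a vertex $x$ have distinct times greater than $\tau(x)$. The edges of
$T$ are directed away from $s$. The \emph{delay} of an arc $xy$ of $T$ is the
largest power of two that does not exceed $\tau(y)-\tau(x)$.

\begin{observation}\label{obs:delay}
In any protocol, a vertex is the tail of at most $d$ arcs of delay $d$. A protocol
that informs $k$ terminals takes at least $\log k$ rounds.
\end{observation}

A \emph{call system} is a set of directed edges of $G$ with positive integer
lengths, where an edge may occur with several lengths. It is
\emph{$(\alpha,\phi)$-bounded} if, for every $j\ge1$, each vertex is the tail of at
most $\alpha j+\phi$ arcs of length at most $j$. The next lemma is a weighted
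variant of Ravi's way of scheduling a shallow tree of small degree~\cite{Ravi94}.

\begin{lemma}\label{lem:schedule}
Suppose that $k$ terminals are within distance $D$ of $s$ in a given
$(\alpha,\phi)$-bounded call system, where $\alpha\ge1$. Then a protocol informing
them in at most $\alpha D+(\phi+1)\log k$ rounds can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take a tree of shortest paths from $s$ to the $k$ terminals, and mark these
terminals. Each vertex first calls along its heavy edge and then calls its other
children in nondecreasing order of length. A heavy arc of length $d$ costs
$1\le\alpha d$ rounds, and a light one costs at most $\alpha d+\phi+1$ rounds. A
path from $s$ has at most $\log k$ light arcs.
\end{proof}

\section{Counting calls in minor-free graphs}\label{sec:accounts}

This section contains the grouping lemma on which the algorithm rests. We first
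describe its setting.

Let $B$ be a connected graph whose vertices are partitioned into connected sets,
called \emph{windows}. A \emph{$(w,L)$-hierarchy} of $B$ is a rooted tree of depth
at most $L$ whose nodes are vertex sets, called \emph{domains}. The root is $V(B)$.
Each domain $R$ is a connected union of windows and has a \emph{cut} $Z(R)$, which
is a nonempty set of at most $w$ of its windows. The children of $R$ are the
components left when these windows are removed from $B[R]$. Every window thus
belongs to exactly one cut. Any two domains are nested, or are disjoint and
nonadjacent.

We are also given a finite set $\cI$ of \emph{items}. Each item has a \emph{scope},
which is a nonempty clique of $B$, and each vertex lies in some scope. An
\emph{account} of a vertex $x$ is a set of items whose scopes contain $x$. Accounts
of different vertices are always regarded as different objects. Later, an item will
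be a place where the vertices of its scope can make calls, and an account will be a
counter for such calls.

\begin{lemma}\label{lem:accounts}
For every $r$ there is a constant $\gamma$ with the following property. Let $B$ be
$K_r$-minor-free, with windows, a $(w,L)$-hierarchy, and items as above. In
polynomial time one can partition, for each vertex $x$, the items whose scopes
contain $x$ into at most $\gamma$ accounts of $x$, and construct a tree whose nodes
carry bags of $\Oh(wL)$ windows and accounts, such that:
\begin{itemize}
\item[(i)] the bags containing any given window or account form a subtree;
\item[(ii)] for every item $I$, some bag contains all accounts that contain $I$,
and the cuts of all domains that meet the scope of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Form $B^+$ from $B$ by adding a vertex for each item, adjacent to its scope. Scopes
are cliques with at most $r-1$ vertices, so $B^+$ is $K_{r+1}$-minor-free. Let
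$\rho$ be the constant of Lemma~\ref{lem:sparse} for $K_{r+1}$, and put
\[
 m=(4\rho+2)wL+r,\qquad \gamma=\rho(8\rho+1).
\]

The domains that meet the scope of an item $I$ form a chain, because the scope is a
clique. Add $I$ to the hierarchy as a child of the smallest of them. The scope of
$I$ meets the cut of this domain. For a node $v$ of the extended tree, let $\cI(v)$
be the set of items in its subtree. Then $I\in\cI(R)$ if and only if the domain $R$
meets the scope of $I$. Put $R^+=R\cup\cI(R)$ for a domain and $I^+=\{I\}$ for an
item. Each set $v^+$ is connected in $B^+$. If $v$ is a child of $R$, then $v^+$ is
adjacent to a window of $Z(R)$.

We maintain a set $X$ of \emph{open} vertices, initially $V(B)$. Let $N(v)$ be the
set of open vertices in the scopes of the items of $\cI(v)$. Call $v$ \emph{large}
if $|N(v)|\ge m$, and \emph{small} otherwise. Items are small, and the parent of a
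large node is large. For a large domain $R$ and a nonempty set $N$, take the union
of $\cI(v)$ over the small children $v$ of $R$ with $N(v)=N$. If there is such a
child, we call this union a \emph{bundle} with \emph{neighborhood} $N$. If the root
is small, we declare $\cI$ to be the only bundle, with neighborhood $X$. The
bundles are disjoint. Every item whose scope contains an open vertex $x$ lies in a
bundle, and the neighborhood of that bundle contains $x$.

\begin{claim}\label{cl:peel}
If $X\neq\emptyset$, some open vertex lies in the neighborhoods of at most $\gamma$
bundles.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:peel}]
If an open vertex $x$ lies in a small domain, then all items whose scopes contain
$x$ belong to the maximal small domain containing $x$. They lie in a single bundle,
and we are done. So assume that every open vertex lies in a window of the cut of a
large domain. Let $\mathcal{Z}$ be the set of all windows in cuts of large domains.

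We first show that $|\mathcal{Z}|\le|X|$. The minimal large domains are pairwise
disjoint, so at most $2|X|/m$ of them contain $m/2$ or more open vertices. Let $p$
be the number of the other minimal large domains. For each such $R$, at least $m/2$
vertices of $N(R)$ lie outside $R$. These vertices lie in cuts of proper ancestors
of $R$, and hence outside every minimal large domain. Contracting the $p$ sets
$R^+$ and applying Lemma~\ref{lem:sparse}(i) gives $pm/2\le\rho(p+|X|)$. As
$m\ge4\rho$, we get $p\le4\rho|X|/m$. Every large domain is an ancestor of a
minimal one, possibly itself. Therefore
$|\mathcal{Z}|\le wL(4\rho+2)|X|/m\le|X|$.

For a large domain $R$, let $X_R$ be the union of $N(v)$ over its small children
$v$. We next bound $\sum_R|X_R|$. Attach each small child $v$ of $R$ to one window
of $Z(R)$ adjacent to $v^+$. For $W\in\mathcal{Z}$, let $W^+$ be the union of $W$
and the sets $v^+$ of the nodes attached to it. The sets $W^+$ are connected and
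pairwise disjoint. The sum $\sum_R|X_R|$ is at most the number of pairs $(x,W)$
such that $x\in N(v)$ for some $v$ attached to $W$. At most $|X|$ of these pairs
have $x\in W$. To count the others, choose each window of $\mathcal{Z}$
independently with probability $1/2$. Contract $W^+$ for every chosen $W$, and keep
the open vertices of the windows that were not chosen. This gives a minor of $B^+$
with at most $2|X|$ vertices and hence at most $2\rho|X|$ edges. The pairs with
$x\notin W$ give distinct edges, each present with probability $1/4$. Thus there
are at most $8\rho|X|$ of them, and $\sum_R|X_R|\le(8\rho+1)|X|$.

Finally, fix a large domain $R$. For each bundle of $R$, take one child $v$ that
contributes to it and contract $v^+$. These sets contain no open vertex. We obtain
as a minor a bipartite graph between $X_R$ and the bundles of $R$, in which the
bundles have distinct nonempty neighborhoods. By Lemma~\ref{lem:sparse}(ii), the
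sizes of these neighborhoods add up to at most $\rho|X_R|$. Over all $R$, they add
up to at most $\gamma|X|$, and the claim follows by averaging.
\end{proof}

While $X\ne\emptyset$, take a vertex $x$ as in Claim~\ref{cl:peel}. For each bundle
$K$ whose neighborhood contains $x$, create an account of $x$ consisting of the
items of $K$ whose scopes contain $x$. Call $K$ the \emph{home} of this account.
Then remove $x$ from $X$ and recompute the bundles.

As $X$ shrinks, small nodes stay small, and nodes with equal sets $N(v)$ keep equal
sets. Consequently, a bundle of an earlier step is contained in or disjoint from
each bundle of a later step. Let $\cK$ be the family of all homes, all sets
$\cI(R)$, and all singletons $\{I\}$. It is laminar and contains $\cI$, so inclusion
arranges it into a tree. Put into the bag of $K\in\cK$
\begin{itemize}
\item the windows of $Z(R)$, for every domain $R$ with $K\subseteq\cI(R)$, and
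\item every account that intersects $K$ and whose home contains $K$.
\end{itemize}
A window of $Z(R)$ occurs exactly in the subtree below $\cI(R)$. An account occurs
exactly on the paths from its home to the singletons of its items. This proves (i),
and the bag of $\{I\}$ witnesses (ii).

It remains to bound the size of the bag of $K$. All domains $R$ with
$K\subseteq\cI(R)$ are ancestors of any one item of $K$, so they contribute at most
$wL$ windows. The accounts in the bag belong to distinct vertices, because the
homes of the accounts of one vertex are disjoint. Consider the one created first,
and let $K_0\supseteq K$ be its home. At that moment the owners of all these
accounts were open, and each of them lies in the scope of an item of $K_0$. Hence
all of them were in the neighborhood of $K_0$, which had fewer than $m=\Oh(wL)$
vertices.
\end{proof}

\section{\probKM{} in minor-free graphs}\label{sec:main}

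We now turn to Theorem~\ref{thm:multicast}, beginning with two auxiliary lemmas.
Fix the tree decomposition and the constants $\lambda$ and $a$ of
Lemma~\ref{lem:balanced}, and put $L=\lceil\log n\rceil+1$.

The first lemma shows that leaving a part $V_u$ along a shortest path requires few
calls from each vertex. Break ties between paths with the same number of edges by a
generic small perturbation of the edge lengths, so that shortest paths are unique
in every subgraph. For $x\in V_u$ and $y\in S_u$, the \emph{exit path} $P_u(x,y)$
is the shortest path from $x$ to $y$ in $G[V_u\cup\{y\}]$, if there is one. Its
edges, directed towards $y$, are \emph{exit arcs}.

\begin{lemma}\label{lem:exit}
Every vertex is the tail of at most $a$ exit arcs.
\end{lemma}

\begin{proof}
Let $z\ne y$ be a vertex of $P_u(x,y)$, and let $v=\tp(z)$. Then $V_v\subseteq V_u$.
Follow the path from $z$ to the first vertex $y'$ outside $V_v$. We have
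$y'\in S_v$, and by uniqueness of shortest paths this subpath is $P_v(z,y')$. So
each exit arc with tail $z$ is the first arc of one of at most $|S_v|\le a$ paths.
\end{proof}

For distinct $x,y\in\beta_u$, let $\ell_u(x,y)$ be the least length of an
$(x,y)$-path of $G$ with all internal vertices in $V_u\setminus\beta_u$, or
$\infty$ if there is none. Such a path is a single edge or passes through $V_c$ for
one child $c$ of $u$. Hence, if $\ell_u(x,y)$ is finite, then $xy$ is an edge of
the torso of $u$. In that case we fix a \emph{route} from $x$ to $y$. This is a
path of length $\ell_u(x,y)$ in which every arc except possibly the first is an
exit arc.

The second lemma provides windows and hierarchies.

\begin{lemma}\label{lem:bands}
Let $0\le\delta\le t$ be integers, and let $J\in\cL(\lambda)$ have at most $n$
vertices and integer edge lengths between $1$ and $t+1$. For some
$w=\Oh\big(\frac{t+1}{\delta+1}+L\big)$, one can compute in time $n^{\Oh(w)}$ a
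family of induced subgraphs of $J$, called \emph{bands}, each with a vertex subset
called its \emph{core}, such that:
\begin{itemize}
\item[(i)] every vertex lies in at most five bands, and every nonempty clique lies
in some core;
\item[(ii)] a path of length at most $t$ that ends in the core of a band lies in
that band;
\item[(iii)] each band is partitioned into windows, each of which is the vertex set
of a path of length at most $\delta$, and each component of the band has a
$(w,L)$-hierarchy.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the components of $J$ separately, so let $J$ be connected. Take a tree of
shortest paths from an arbitrary root, and let $h(x)$ be the distance from the root
to $x$. Layer $i$ consists of the vertices with $\lfloor h(x)/(t+1)\rfloor=i$. For
$j\ge0$, band $j$ is induced by the layers $j-2,\dots,j+2$, and its core consists
of the layers $j-1,j,j+1$. Two vertices at distance at most $t+1$ lie in equal or
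consecutive layers. This gives (i) and (ii).

Restrict the shortest-path tree to band $j$, mark all vertices, and decompose the
resulting forest into heavy paths. Split each heavy path into windows according to
the value of $\lfloor h(x)/(\delta+1)\rfloor$. Each window has length at most
$\delta$. A path from a root of the forest to a descendant changes windows at most
$5(t+1)/(\delta+1)+1+\log n$ times.

Now delete the layers after $j+2$ and contract every window. If there are layers
before $j-2$, they induce a connected graph adjacent to all roots of the forest,
and we contract them to one vertex. The result is a minor of $J$ with radius
$\Oh\big(\frac{t+1}{\delta+1}+L\big)$. Since $J\in\cL(\lambda)$, its treewidth is
less than a suitable $w$ of the same order. Therefore every domain has a cut of at
most $w$ windows such that each child gets at most half of its windows. We find
such cuts by exhaustive search. The depth of the hierarchy is at most $L$.
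\end{proof}

\subsection*{Proof of Theorem~\ref{thm:multicast}}

Let $t$ be a guess for the optimum, with $1\le t<n$. We give a procedure that
either fails or returns a protocol of $\Oh(t+\log k)$ rounds, and that does not
fail if $t$ rounds suffice. By Observation~\ref{obs:delay}, the smallest $t$ for
which it succeeds yields an $\Oh(1)$-approximation.

Let $\mathcal{D}$ be the set of powers of two that are at most $t$, so
$|\mathcal{D}|\le L$. Let $\Delta=\Oh(L)$ be the depth of the tree decomposition,
and put
\[
 a'=a+a^2L,\qquad q=\Delta+1+a'(2L+1),\qquad Q=\Delta q=\Oh(L^3),\qquad \kappa=20a.
\]
Set $\delta=\lfloor t/Q\rfloor$ if $t\ge QL^2$, and $\delta=0$ otherwise. The
number $w$ of Lemma~\ref{lem:bands} is $\Oh(Q)$ in the first case and $\Oh(QL^2)$
in the second. In both cases $w=\Oh(L^5)$ and $Q\delta\le t$.

\paragraph{Stations and accounts.}
We define an auxiliary digraph. It depends on a choice, for each node $u$, of an
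\emph{apex set} $A_u$ with $A^0_u\subseteq A_u\subseteq\beta_u$ and $|A_u|\le a'$.
The algorithm will search over these choices. The vertices of the digraph are
called \emph{stations}. Each station is a set of vertices of $G$, and stations
created separately are different even when they are equal as sets.

Let $J_u$ be the torso of $u$ minus $A_u$, where the edge $xy$ has length
$\min\{\ell_u(x,y),t+1\}$. An edge of length at most $t$ thus has a route of the
same length. Apply Lemma~\ref{lem:bands} to $J_u$. Assign each child $c$ with
$S_c\not\subseteq A_u$ to one band whose core contains the clique
$S_c\setminus A_u$. A band has the following items:
\begin{itemize}
\item one with scope $\{x\}$ for each of its vertices $x$;
\item one with scope $\{x,y\}$ for each of its edges $xy$;
\item one with scope $S_c\setminus A_u$ for each child $c$ assigned to it.
\end{itemize}
Apply Lemma~\ref{lem:accounts}, with $r=\lambda+2$, to every component of every
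band.

The stations \emph{created at $u$} are the windows of all bands and a singleton
$\{x\}$ for each $x\in A_u\setminus S_u$. The accounts created at $u$ are those
supplied by Lemma~\ref{lem:accounts} and one account for each
$x\in A_u\setminus S_u$. The source has a singleton station and an account of its
own, which are not created at any node. The stations and accounts of a vertex
$x\ne s$ are all created at $\tp(x)$, and $x$ has at most $5\gamma$ accounts. We
fix a \emph{main station} for $x$: its singleton if it has one, and otherwise its
window in some band whose core contains $x$.

For every $x\in A_u$ we name one station $\st_u(x)$ containing $x$ and one account
$\acc_u(x)$ of $x$. If $x=s$ or $x\in A_u\setminus S_u$, these are the singleton
and the unique account of $x$. The remaining cases are inherited. Let $c$ be a
child of $u$ and $x\in S_c$. If $x\in A_u$, put $\st_c(x)=\st_u(x)$ and
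$\acc_c(x)=\acc_u(x)$. Otherwise, let $\st_c(x)$ be the window of $x$ in the band
to which $c$ is assigned, and let $\acc_c(x)$ be the account of $x$ that contains
the item of $c$.

\paragraph{Links.}
The arcs of the digraph are called \emph{links}. Each link has a \emph{net length},
and its length is its net length plus $\delta$. A node $u$ has three kinds of links.

\begin{description}
\item[Paid links.] Let $x\in\beta_u$ and $y\in\beta_u\setminus S_u$ be distinct
vertices with $\ell_u(x,y)\le t$, and let $d\in\mathcal{D}$. If $x,y\in A_u$, there
is a link from $\st_u(x)$ to $\st_u(y)$. Otherwise there is one link for each band
$B$ that contains $\{x,y\}\setminus A_u$. It goes from the station of $x$ to the
station of $y$, where the station of $z$ means $\st_u(z)$ if $z\in A_u$, and the
window of $z$ in $B$ otherwise. These at most five links have \emph{type}
$(x,y,d)$, delay $d$, and net length $d+\ell_u(x,y)-1$. Such a link is
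\emph{charged} to $\acc_u(x)$ if $x\in A_u$. Otherwise it is charged to the account
of $x$ that contains the vertex or edge item of $B$ with scope
$\{x,y\}\setminus A_u$.

\item[Exit links.] Let $x\in\beta_u\setminus S_u$ and $y\in S_u$ be such that
$P_u(x,y)$ exists. There is a link to $\st_u(y)$ from every station that contains
$x$. Its net length is the length of $P_u(x,y)$.

\item[Jumps.] These exist only if $\delta>0$. Let $R$ be a domain of a band $B$,
let $W\subseteq R$ be a window, and let $W'\in Z(R)$. If the distance from $W$ to
$W'$ in $B[R]$ is at most $t$, there is a link from $W$ to $W'$ with this distance
as its net length.
\end{description}

All links have positive length. A \emph{plan} consists of a choice of the apex sets
and a set of \emph{selected} paid links. Distances between stations are measured
along selected links, exit links, and jumps. A plan is \emph{good} if
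\begin{itemize}
\item[(G1)] for every $d\in\mathcal{D}$, each account is charged with at most
$\kappa d$ selected links of delay $d$, and
\item[(G2)] at least $k$ terminals have their main station within distance $2t$ of
the station $\{s\}$.
\end{itemize}
We show in turn that a good plan gives a fast protocol, that a fast protocol gives
a good plan, and that a good plan can be found.

\begin{claim}\label{cl:sound}
From a good plan one can compute in polynomial time a protocol that informs $k$
terminals in $\Oh(t+\log k)$ rounds.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sound}]
Form a call system from the following arcs.
\begin{enumerate}
\item For each selected link of type $(x,y,d)$, take the first arc of the route
from $x$ to $y$, with length $d$.
\item Take all exit arcs, with length $1$.
\item For each edge $xy$ on the path of a window, take the first arcs of the routes
from $x$ to $y$ and from $y$ to $x$, with length $1$.
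\item If $\delta>0$, consider each domain $R$ of a band $B$, each $W'\in Z(R)$, and
each $x\in R\setminus W'$ within distance $t$ of $W'$ in $B[R]$. Let $xy$ be the
first edge of a shortest path from $x$ to $W'$ in $B[R]$. Take the first arc of the
route from $x$ to $y$, with length $1$.
\end{enumerate}
Apart from its first arc, every route consists of exit arcs. Hence, for every link
$X\to Y$ available in the plan, the system contains a walk from a vertex of $X$ to
a vertex of $Y$ whose length is at most the net length. By the third rule, any two
vertices of $Y$ are within distance $\delta$ in the system. Induction along paths
of links and (G2) now show that $k$ terminals are within distance $2t$ of $s$.

By (G1), a vertex is the tail of fewer than $5\gamma\cdot2\kappa j$ arcs of the
first kind with length at most $j$. By Lemma~\ref{lem:exit}, it is the tail of at
most $a$ arcs of the second kind. It lies in at most five bands, all at the same
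node, so it is the tail of at most $10$ arcs of the third kind and at most $5wL$
arcs of the fourth. The system is therefore $(10\gamma\kappa,\phi)$-bounded, with
$\phi=\Oh(1)$ if $\delta=0$ and $\phi=\Oh(QL)$ if $\delta>0$. In the latter case
$(\phi+1)\log k=\Oh(QL^2)=\Oh(t)$. The claim follows from
Lemma~\ref{lem:schedule}.
\end{proof}

Suppose now that a protocol $(T,\tau)$ informs $k$ terminals, with $\tau\le t$
everywhere. We derive a plan from it.

For a node $u$, a vertex $x\in S_u$, and $d\in\mathcal{D}$, consider the heads of
the arcs of $T$ that have tail $x$ and delay $d$. If exactly one child $c$ of $u$
has such a head in $V_c$, call $c$ \emph{special for $(x,d)$}. Let $A_u$ be the
union of $A^0_u$ and the sets $S_c$ of all special children. There are at most $aL$
special children, so $|A_u|\le a'$.

Let $y\in V(T)\cap(\beta_u\setminus S_u)$, and let $x$ be the nearest proper
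ancestor of $y$ in $T$ that lies in $\beta_u$. It exists because $s\in\beta_u$. We
call $(x,y)$ a \emph{step of $u$}. The internal vertices of the $(x,y)$-path of $T$
lie in $V_u\setminus\beta_u$. Let $xx'$ be the first arc of this path and let $d$
be its delay. Then
\begin{equation}\label{eq:step}
 d+\ell_u(x,y)-1\le\tau(y)-\tau(x).
\end{equation}
The step is \emph{deferred} if $x\in S_u$ and $x'\in V_c$ for a child $c$ that is
special for $(x,d)$. For every step that is not deferred, we select all links of
$u$ of type $(x,y,d)$. Deferring is what prevents one call of $T$ from being paid
for again at every level of the tree decomposition.

\begin{claim}\label{cl:budget}
The plan satisfies (G1).
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:budget}]
Fix $x$ and $d$. By Observation~\ref{obs:delay}, at most $d$ arcs $xx'$ of $T$ have
delay $d$. We count the steps $(x,y)$, over all nodes $u$, that start with one of
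these arcs and are not deferred.

If $x\notin S_u$, then $u=\tp(x)$. Each arc $xx'$ gives at most $a$ steps of this
node, since either $y=x'$, or $y\in S_c$ for the child $c$ with $x'\in V_c$. This
accounts for at most $ad$ steps. If $x\in S_u$ and $x'\in\beta_u$, then $y=x'$ and
$u=\tp(x')$. This accounts for at most $d$ steps.

In the remaining case, $x\in S_u$ and $x'\in V_c$ for a child $c$ that is not
special for $(x,d)$. Consider the union of the paths from the root of the
decomposition to the nodes $\tp(x')$, over the at most $d$ heads $x'$. It is a tree
with at most $d$ leaves. It contains the edge $uc$, and $u$ has at least two
children in it. Such a tree has at most $2d$ edges that leave a node with two or
more children. Each such edge $uc$ gives at most $a$ steps, because $y\in S_c$
determines the step.

In total there are at most $4ad$ steps, and each selects at most five links. So all
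accounts of $x$ together are charged with at most $\kappa d$ links of delay $d$.
\end{proof}

\begin{claim}\label{cl:dist}
Let $u$ be a node of depth $i$, and let $y\in\beta_u\cap V(T)$. If $y\in A_u$, let
$Y=\st_u(y)$. Otherwise, let $Y$ be the window of $y$ in any band of $J_u$ whose
core contains $y$. Then the distance from $\{s\}$ to $Y$ is at most
$\tau(y)+iq\delta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:dist}]
We use induction on $i$. For $y\in S_u$, the stronger bound $\tau(y)+(i-1)q\delta$
holds. This is trivial at the root. Elsewhere it is the claim for the parent, since
a child assigned to a band has its scope in the core of that band.

Let $y\notin S_u$. Following the steps of $u$ backwards from $y$, we obtain a
sequence $y_0,y_1,\dots,y_h=y$ in which consecutive vertices form steps and only
$y_0$ belongs to $S_u$. It suffices to find a walk from $\st_u(y_0)$ to $Y$ of net
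length at most $\tau(y)-\tau(y_0)$ that has at most $q$ links if $\delta>0$.

Cut the sequence at its vertices in $A_u$. This gives at most $a'$ \emph{segments}.
Each starts in $A_u$, has no internal vertex in $A_u$, and ends in $A_u$ or at $y$.
For each segment we construct a walk between the stations of its ends, namely
$\st_u(z)$ for an end $z\in A_u$, and $Y$ for the end $y$. Its net length will be
at most the difference of the times of the ends. Only the step $(y_0,y_1)$ can be
deferred. If it is, then $y_1\in S_c\subseteq A_u$ for a special child $c$, and the
step is a whole segment.

\emph{A deferred step.} Let $y_0x'$ be its first arc, so that $x'\in V_c$, and let
$v=\tp(x')$. The vertex $y_0$ belongs to $S_{v'}$ for every node $v'$ from $u$ down
to $v$, so $\st_v(y_0)=\st_u(y_0)$. The pair $(y_0,x')$ is a step of $v$, and it is
not deferred because $x'\in\beta_v$. By~\eqref{eq:step}, a selected link of net
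length at most $\tau(x')-\tau(y_0)$ leads from $\st_u(y_0)$ to a station containing
$x'$.

We continue along the path of $T$ from $x'$ to $y_1$, whose vertices other than
$y_1$ lie in $V_c$. Suppose that we have reached a station containing a vertex
$z\neq y_1$ of this path, and now let $v=\tp(z)$. Let $z'$ be the first vertex
after $z$ on the path that lies outside $V_v$. Then $z'\in S_v$, and an exit link
of net length at most $\tau(z')-\tau(z)$ leads to $\st_v(z')$. If $z'\ne y_1$, then
$\tp(z')$ is a proper ancestor of $v$, and we repeat. If $z'=y_1$, then
$\st_v(y_1)=\st_u(y_1)$, because $y_1\in A_u$ and $y_1\in S_{v'}$ for every $v'$
from $c$ down to $v$. The walk has at most $\Delta+1$ links.

\emph{Any other segment.} Write it as $z_0,z_1,\dots,z_p$, with $z_0\in A_u$ and
$z_1,\dots,z_p\notin A_u$, possibly followed by a vertex $z_{p+1}\in A_u$. If
$p=0$, we use one selected link. Otherwise, let $B$ be a band whose core contains
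$z_p$, taking the band of $Y$ if $z_p=y$. By~\eqref{eq:step}, the vertices
$z_1,\dots,z_p$ form a path of length at most $t$ in $J_u$, and the subpath from
$z_j$ to $z_{j'}$ has length at most $\tau(z_{j'})-\tau(z_j)$. By
Lemma~\ref{lem:bands}(ii), the path lies in $B$. Each step of the segment therefore
has a selected link for $B$. If $\delta=0$, these links form the required walk.

If $\delta>0$, we shorten this walk. Suppose that we are at the station of $z_j$
with $j<p$, where initially $j=0$. Let $R$ be the smallest domain containing
$z_{j+1},\dots,z_p$. By minimality, this subpath meets a window of $Z(R)$. Let
$z_{j'}$ be its last vertex in such a window. Take the selected link of the step
$(z_j,z_{j+1})$, and then the jump from the window of $z_{j+1}$ to the window of
$z_{j'}$. Their total net length is at most $\tau(z_{j'})-\tau(z_j)$. If $j'<p$,
the vertices $z_{j'+1},\dots,z_p$ lie in a child of $R$, and we repeat from $j'$.
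After at most $L$ repetitions we reach the window of $z_p$. One more selected link
leads to $\st_u(z_{p+1})$ if needed. The segment uses at most $2L+1$ links.

Altogether, for $\delta>0$, the walk has at most $\Delta+1+a'(2L+1)=q$ links.
\end{proof}

By Claim~\ref{cl:dist}, the main station of every terminal in $T$ is within
distance $t+Q\delta\le2t$ of $\{s\}$. Hence the plan satisfies (G2) as well, and it
is good.

\begin{claim}\label{cl:dp}
In time $2^{\Oh(L^8)}$ one can find a good plan or conclude that there is none.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:dp}]
We certify (G2) by giving each station a \emph{label} in $\{0,\dots,2t,\infty\}$. A
station $Y$ with a finite label is \emph{supported} by a selected link, exit link,
or jump $X\to Y$ if the label of $X$ plus the length of the link is at most the
label of $Y$. Suppose that $\{s\}$ has label $0$ and that every other station with
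a finite label is supported. Since lengths are positive, each finite label is then
an upper bound on the distance from $\{s\}$. Conversely, the distances form such a
labeling once values above $2t$ are replaced by $\infty$.

The links of the nodes in the subtree of $u$ involve only the stations and accounts
created in this subtree, together with $\st_u(x)$ and $\acc_u(x)$ for $x\in S_u$.
If we treat the latter as distinct formal objects, this part of the construction
depends only on the apex sets of the subtree. A \emph{profile} of $u$ consists of
\begin{itemize}
\item a label for each $\st_u(x)$ with $x\in S_u$, and a set $P\subseteq S_u$;
\item numbers $\nu(x,d)\in\{0,\dots,\kappa t\}$ for $x\in S_u$ and
$d\in\mathcal{D}$;
\item a number $k'\le n$.
\end{itemize}
The profile is \emph{realizable} if one can choose apex sets, labels, and selected
links in the subtree of $u$ so that:
\begin{itemize}
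\item[(a)] every station created in the subtree with a finite label, and every
$\st_u(x)$ with $x\in P$, is supported by a link of the subtree;
\item[(b)] every account created in the subtree satisfies (G1), and the subtree
charges $\acc_u(x)$ with exactly $\nu(x,d)$ selected links of delay $d$;
\item[(c)] exactly $k'$ terminals of $V_u$ have a main station with a finite label.
\end{itemize}
A good plan exists if and only if the root has a realizable profile with label $0$
at $s$, with $\nu(s,d)\le\kappa d$ for all $d$, and with $k'\ge k$.

We compute the realizable profiles bottom-up. At a node $u$, try each of the
$n^{\Oh(L)}$ apex sets $A_u$. It remains to choose labels for the stations created
at $u$, the selected links of $u$, and one realizable profile for each child. The
profile of a child $c$ must agree with the labels of the stations $\st_c(x)$, some
of which may coincide. It supports the stations named by its set $P$, adds its
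numbers $\nu(x,d)$ to the accounts $\acc_c(x)$, and adds its $k'$ to the count of
terminals.

Join into one tree the trees given by Lemma~\ref{lem:accounts} for all components
of all bands, or take a single empty bag if $J_u$ is empty. Add $\st_u(x)$ and
$\acc_u(x)$ to every bag, for all $x\in A_u$. The bags have size
$\Oh(wL+a')=\Oh(L^6)$, and each station and account occupies a subtree. By
Lemma~\ref{lem:accounts}(ii), the stations and accounts involved in any one link or
child lie in a common bag:
\begin{itemize}
\item for a paid link of type $(x,y,d)$, use the bag of the vertex or edge item
with scope $\{x,y\}\setminus A_u$;
\item for an exit link or a jump that leaves a window $W$, use the bag of the
vertex item of any vertex of $W$;
\item for a child assigned to a band, use the bag of its item.
\end{itemize}
All other links and children involve only $A_u$, so any bag will do.

Assign each link and each child to one such bag, and run the usual dynamic program
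over this tree. A state gives, for each station in the bag, its label and whether
it is already supported. For each account in the bag and each $d\in\mathcal{D}$, it
gives the number of links charged so far, which is at most $\kappa t$. It also
gives the number of terminals counted so far. When a station or account created at
$u$ is forgotten, we check (a) or (b) for it. For a station with a finite label, we
also count the terminals whose main station it is. The objects of $S_u$ are never
forgotten, and the final states give the profiles of $u$.

A station or an account has $2^{\Oh(L^2)}$ possible values, so a bag has
$2^{\Oh(L^8)}$ states. Constructing the bands takes time $n^{\Oh(w)}=2^{\Oh(L^6)}$.
The total over all nodes and all apex sets is $2^{\Oh(L^8)}$, and a good plan is
recovered by backtracking.
\end{proof}

The procedure for the guess $t$ looks for a good plan by Claim~\ref{cl:dp}. If it
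finds one, it returns the protocol of Claim~\ref{cl:sound}. By
Claims~\ref{cl:budget} and~\ref{cl:dist}, it succeeds whenever $t$ rounds suffice.
There are fewer than $n$ guesses, so the running time is $2^{\Oh(\log^8 n)}$.
Theorem~\ref{thm:multicast} follows. \qed

\section{Gossiping in minor-free graphs}\label{sec:gossip}

In gossiping, every vertex starts with its own message and must learn all the
others. A transmission may carry any number of messages. In the telephone model, a
round is a matching along which information is exchanged. In the radio model, a set
of vertices transmits in each round, and a silent vertex hears a transmission if
and only if exactly one of its neighbors transmits. The passage from broadcasting
to telephone gossiping is classical (see~\cite{Ravi94}). On minor-free graphs it
also works for the radio model.

\subsection*{Proof of Theorem~\ref{thm:gossip}}

Fix any vertex $s$. We first show that gossiping takes at least $b(G,s)$ rounds.
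This is clear in the telephone model, so consider a radio schedule with $g$ rounds.
For each $x\ne s$, there is a chain of receptions in increasing rounds that leads
from $x$ to $s$. Choose one that starts as late as possible. Let $\sigma(x)$ be its
first round and $p(x)$ its first receiver. If $p(x)\ne s$, then
$\sigma(p(x))>\sigma(x)$. Vertices with the same $p(x)$ have distinct values of
$\sigma$, since a receiver hears only one neighbor in a round. Letting $p(x)$ call
$x$ in round $g+1-\sigma(x)$ is therefore a broadcast protocol from $s$, and
$g\ge b(G,s)$.

Conversely, take a broadcast protocol from $s$ with $b'$ rounds. Running it
backwards gathers all messages at $s$, and running it forwards distributes them.
This is a telephone schedule with $2b'$ rounds, in which each round is a matching
of one-way calls. To simulate one such round by radio, contract the edges of its
matching. The resulting graph is $H$-minor-free, so by Lemma~\ref{lem:sparse}(i) it
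can be colored greedily with $\Oh(1)$ colors. For each color in turn, let the
callers of that color transmit. Two calls of the same color have no edge between
them, so every intended receiver hears its caller. This gives a radio schedule with
$\Oh(b')$ rounds.

The two bounds of the theorem follow by taking the broadcast protocol from
Theorem~\ref{thm:broadcast} and from the polynomial-time
$\Oh(\log n/\log\log n)$-approximation of~\cite{EK06}, respectively. \qed

\section{Conclusion}\label{sec:concl}

We have shown that broadcast time can be approximated within a constant factor on
every proper minor-closed class of graphs, in quasi-polynomial time. The main
question left open is whether polynomial time suffices for all these classes. Our
states record polylogarithmically many arrival times and counters, whereas a
polynomial algorithm of the same type could afford only $\Oh(\log n)$ bits.

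The ratio in Theorem~\ref{thm:broadcast} depends on $H$, chiefly because each
account of a vertex receives a full budget of calls. Can the ratio be made
independent of $H$, or even $1+\varepsilon$?

Finally, we used that the message can cross a window in either direction, and that
torsos have linear local treewidth once a few vertices are removed. The first
property fails in digraphs, and the second fails in graphs that only exclude a
topological minor. Is a constant ratio possible in planar digraphs, or in graphs
with an excluded topological minor?

\end{document}
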